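# The homology of truncated Real Brown–Peterson spectra by isotropy separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrick, Hill and Ravenel determined the image of the edge homomorphism and a family of differentials in the homological slice spectral sequence of $BPGL\langle m\rangle$. They used these results to compute $H_*\mathrm{tmf}_0(3)$. We give short proofs, based on the fact that $BP_{\mathbb R}\langle m\rangle\to H\underline{\mathbb F}_2$ is injective on the homology of homotopy orbits. The same argument computes the homology of the fixed points of $BP_{\mathbb R}\langle m\rangle$ at every height. It also corrects their height 3 calculation and disproves their collapse conjecture.

## 1. Results

We work 2-locally. Write $H=H\mathbb F_2$, and let $G$ be the group of order two. Let $A=\mathbb F_2[\xi_1,\xi_2,\dots]$ be the dual Steenrod algebra, with conjugate generators $\zeta_j=p_j(\xi_1,\dots,\xi_j)$ and $p_0=1$. For $m\ge0$ put
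$$N_j=2^{\max(0,\,m+2-j)},\qquad C_m=A\,\square_{A(m)_*}\mathbb F_2=\mathbb F_2[\zeta_1^{N_1},\zeta_2^{N_2},\dots].$$

Let $Y_m=BPGL\langle m\rangle$ over $\mathbb R$, and let $X_m=BP_{\mathbb R}\langle m\rangle$ be its Betti realization. The *homological slice spectral sequence* (HSSS) is obtained by smashing the slice tower of $Y_m$ with the ordinary spectrum $H$. In weight zero it converges to the homology of the global sections $\Gamma(Y_m)$.

### Previous work

The main theorems of Carrick, Hill and Ravenel [CHR] are as follows. Statements and numbers refer to the arXiv version.

- The edge homomorphism has image $C_m$ in weight zero (Theorem 1.5).
- The differentials (1) below hold (Theorem 1.7).
- $H_*\mathrm{tmf}_0(3)\cong A\,\square_{A(2)_*}M_2$ for an explicit ten-dimensional comodule algebra $M_2$ (Theorem 1.9).

They also give a calculation for $m=3$ (Theorem 1.11) and conjecture that the HSSS collapses at $E_{2^{m+1}}$ (Conjecture 1.8). Later work proves finiteness results at all heights [CH] and extends the method to $\mathrm{tmf}_0(5)$ [C]. I know of no other proof of the first two theorems and no calculation for finite $m>3$.

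### Statements

In $V=A[\rho,\tau]$ and $V[\rho^{-1}]$, define
$$y=\tau/\rho,\qquad b_0=1,\qquad b_n=\xi_n+y\,\xi_{n-1}^2,\qquad x_n=\rho\, b_n .$$
Then $A[y]$ is the polynomial ring on $y,b_1,b_2,\dots$. Put
$$P_m=\mathbb F_2[y^{2^{m+1}},b_1,b_2,\dots],\qquad R_m=C_m[x_0,x_1,x_2,\dots]\subset V .$$
Let $Q_i$ be the derivation $\rho^{2^i-1}\,\partial/\partial(y^{2^i})$ of $P_{i-1}[\rho^{\pm1}]$. The classes $\rho$ and $\tau$ have weight $-1$ and are primitive, so the coaction is $\psi(x_n)=\sum_k\xi_{n-k}^{2^k}\otimes x_k$.

**Theorem A.** *The HSSS of $Y_m$ has $E_2=R_0[\bar v_1,\dots,\bar v_m]$, where $R_0=C_0[\rho,x_1]$.*

1. *The image of the edge homomorphism is $R_m$. In weight zero it is $C_m$.*
2. *For $1\le i\le m$, every $r\in R_{i-1}$ survives to $E_{2^{i+1}-1}$, and $d_{2^{i+1}-1}(r)=\bar v_i\,Q_i(r)$. In particular, for $1\le j\le i+1$,*
$$d_{2^{i+1}-1}\big(\zeta_j^{2^{i+1-j}}\big)=\bar v_i\,\rho^{2^i-1}\,p_{j-1}\Big(\frac{x_1}{\rho},\dots,\frac{x_{j-1}}{\rho}\Big)^{2^{i+1-j}}\neq0.\tag{1}$$

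Call a monomial $x^e=x_2^{e_2}\cdots x_{m+1}^{e_{m+1}}$ *reduced* if $0\le e_n<N_n$ for all $n$, and put $|e|=\sum e_n$. Give $x_n$ degree $2^n-1$.

**Theorem B.** *For every $m\geq 0$ there is an exact sequence of comodules*
$$0\to A\,\square_{A(m)_*}\overline M_m\to H_*(X_m^G)\to C_m\to0,$$
*and $H_*\Gamma(Y_m)\cong H_*(X_m^G)$. The comodule $\overline M_m$ has basis*
$$\Sigma^{-1}\frac{x^e}{\rho^a x_1^b},\qquad x^e\text{ reduced},\quad a,b\ge1,\quad a+b=|e|.$$
*Its coaction is obtained from that of the $x_n$ by expanding in powers of $\rho$ and discarding monomials not in this list. For $m=2$ we obtain an isomorphism of comodule algebras*
$$H_*\mathrm{tmf}_0(3)\cong A\,\square_{A(2)_*}(\mathbb F_2\oplus\overline M_2),\qquad \overline M_2\cdot\overline M_2=0.$$

**Theorem C.** *The HSSS of $Y_3$ has a nonzero $d_{23}$ in weight zero. Hence Conjecture 1.8 of [CHR] is false, and so is Theorem 1.11 as stated there.*

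### What is new

Theorem A contains Theorems 1.5 and 1.7 of [CHR] and extends them to all weights. The proof in [CHR] uses:

- the Behrens–Shah arithmetic square;
- Mahowald's description of $H$ as an $E_2$-algebra, and the Tate-valued Frobenius;
- the motivic homology of $Y_m$ and several formulas in the motivic dual Steenrod algebra;
- an inductive comparison with a localized spectral sequence.

We use none of these. Theorem A follows from three short lemmas and a routine Betti comparison, and it needs no ring structure on $Y_m$. Theorem B is proved without running the HSSS or any Bockstein spectral sequence. It is new for $m\ge3$, and Theorem C is new.

The idea of applying isotropy separation to $H_*(BP_{\mathbb R}^G)$ is due to Hu and Kriz [HK2], whose calculation was corrected in [CHR, §3]. The elements $b_n$ and $x_n$ also appear in [CHR], but no result of that paper is assumed here. The splitting of $\mathrm{tmf}_0(3)$ in [CHR, Theorem 1.10] is deduced there from its homology by Ext calculations. I do not revisit that application.

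## 2. Conventions and standard facts

Fix any polynomial generators $a_j$ of the 2-local Lazard ring. Put $\bar v_k=a_{2^k-1}$ and $\bar v_0=2$. Then $Y_m$ and $X_m$ are the module quotients of $MGL$ and $MU_{\mathbb R}$ by all the $a_j$ other than $\bar v_1,\dots,\bar v_m$. Put $Y_{-1}=Y_0/2$, $X_{-1}=X_0/2$ and $\underline H=H\underline{\mathbb F}_2$.

For a $G$-spectrum $Z$, or a motivic spectrum $Z$, set respectively
$$h^q_d(Z)=H_d\big((S^{q\sigma}\wedge Z)^G\big),\qquad h^q_d(Z)=H_d\,\Gamma(\Sigma^{q,q}Z).$$
This group has stem $d-q$ and weight $-q$. We call $d$ the degree, and a superscript $q$ on a module denotes its part of weight $-q$.

Equivariantly, $\rho\in h^1_0$ is the Euler class $S^0\to S^\sigma$. Write $\Phi$ for geometric fixed points and put $T(Z)=h(\Sigma EG_+\wedge Z)$, so that $T^q_d(Z)=H_{d-1}((S^{q\sigma}\wedge Z)_{hG})$. Isotropy separation gives the exact sequence
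$$\cdots\to\Sigma^{-1}T(Z)\to h(Z)\xrightarrow{\ \epsilon\ }H_*(\Phi Z)[\rho^{\pm1}]\xrightarrow{\ \partial\ }T(Z)\to\cdots\tag{2}$$

We use the following standard facts.

**(F1)** In weights $\le0$ the coefficient ring of $\underline H$ is $\mathbb F_2[\rho,\tau]$, with $\tau$ of degree 1. The coefficients of $\Sigma EG_+\wedge\underline H$ are $\mathbb F_2[\rho^{\pm1},\tau^{\pm1}]/\mathbb F_2[\rho,\tau^{\pm1}]$ [HK1]. Since $\underline H^G=H$, it follows that
$$h^{\ge0}(\underline H)=V,\qquad H_*\Phi\underline H=A[y],\qquad T(\underline H)=V[\rho^{-1},\tau^{-1}]/V[\tau^{-1}].$$
The map $\partial:V[\rho^{-1}]\to T(\underline H)$ is the evident one, and its kernel is $V$.

**(F2)** $X_0=H\underline{\mathbb Z}_{(2)}$ is the zeroth Postnikov section of $MU_{\mathbb R}$, so $X_{-1}=\underline H$ [HK1, HHR]. Also $\Phi MU_{\mathbb R}=MO$, and the classes $\Phi a_j$ with $j\ne2^k-1$ are polynomial generators of $\pi_*MO$ [Q].

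**(F3)** The underlying spectrum of $X_m$ is $BP\langle m\rangle$. Its homology injects into $A$ and has the Poincaré series of
$$D_m=\mathbb F_2[\zeta_1^2,\dots,\zeta_{m+1}^2,\zeta_{m+2},\dots].$$
This is classical [W], and the following count shows that it holds for any choice of generators. The $a_j$ with $j\neq 2^k-1$ are part of a polynomial generating set of $H_*MU$, so coning them off leaves the series $\prod_{k\ge1}(1-t^{2^{k+1}-2})^{-1}$. Coning off $v_k$ multiplies the series by at most $1+t^{2^{k+1}-1}$, with equality only if the quotient map is injective in homology. After coning off all $v_k$, $k\geq 0$, we reach $A$, which forces equality throughout.

**(F4)** Let $f_n$ denote the very effective covers, and $s_n=f_n/f_{n+1}$. Then $s_*Y_m=M\mathbb Z_{(2)}[\bar v_1,\dots,\bar v_m]$, compatibly with the quotient maps and with multiplication by the $\bar v_i$ [Ho, LT, He]. As in [CHR], $s_n$ is placed in row $2n$, and $d_r$ raises the row by $r-1$.

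**(F5)** Betti realization is symmetric monoidal and preserves colimits. It takes $MGL$ to $MU_{\mathbb R}$ and $M\mathbb F_2$ to $\underline H$ [HO]. It maps $\pi_{**}M\mathbb F_2=\mathbb F_2[\rho,\tau]$ isomorphically onto the ring in (F1) [V, DI].

**Betti comparison.** *For $q\ge0$, realization $h^q(Y_m)\to h^q(X_m)$ is an isomorphism.*

By (F5), realization is an isomorphism on $h^q$ for $\Sigma^{2n,n}M\mathbb F_2$ with $n\ge0$. The same holds for $\Sigma^{2n,n}M\mathbb Z_{(2)}$, because a mod 2 equivalence of spectra is a homology isomorphism. By (F4) it then holds for $Y_m/f_nY_m$. Finally, $h^q_d(f_nY_m)=0$ for $d<n$ by Morel's connectivity theorem [Mo]. This vanishing also holds after realization, since that spectrum is built by colimits and extensions from suspension spectra smashed with $S^{n+n\sigma}$. Now let $n\to\infty$. ∎

## 3. Proof of Theorem A

**Lemma 1.** *The map $T(X_m)\to T(\underline H)$ is injective. In each bidegree, $T(X_m)$ has the same finite dimension as $\bigoplus_{a\ge1}\rho^{-a}D_m[\tau^{\pm1}]$.*

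*Proof.* Compare the homotopy orbit spectral sequences
$$H_*\big(G;H_*(S^{q\sigma}\wedge Z)\big)\Rightarrow H_*\big((S^{q\sigma}\wedge Z)_{hG}\big)$$
for $Z=X_m$ and $Z=\underline H$. The Borel spectrum underlying $\underline H$ is $H$ with trivial action. So the second spectral sequence converges to $H_*(\mathbb{RP}_q^\infty)\otimes A$ and collapses.

By (F3), $G$ acts trivially on $H_*BP\langle m\rangle\subset A$, and the map of $E^2$-pages is injective. Hence the first spectral sequence collapses too, and the map of abutments is injective. The dimensions are read off from $E^2$. ∎

**Lemma 2.** *The map $\Phi X_m\to\Phi\underline H$ identifies $\pi_*\Phi X_m$ with $\mathbb F_2[y^{2^{m+1}}]$ and $H_*\Phi X_m$ with $P_m$. The image of $H_*MO$ is $\mathbb F_2[b_1,b_2,\dots]$.*

*Proof.* By (F2), coning off the $\Phi a_j$ with $j\ne2^k-1$ turns $MO$ into its Postnikov section $H$. Thus each $\Phi X_m$ is an $H$-module on which $MO$ acts through $MO\to H$, and every $\Phi\bar v_k$ acts by the null map. Therefore
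$$\Phi X_m\simeq H\wedge\bigwedge_{k>m}(S^0\vee S^{2^k}),$$
and the cofibre sequences
$$\Phi X_k\to\Phi X_{k-1}\to\Sigma^{2^k}\Phi X_k\qquad(k\ge0)\tag{3}$$
split. So $\Phi X_m\to\Phi\underline H$ is split injective. For degree reasons, its image in $\pi_*\Phi\underline H=\mathbb F_2[y]$ is $\mathbb F_2[y^{2^{m+1}}]$.

The homology of an $H$-module is generated over $H_*H$ by its homotopy, and $H_*MO\to H_*H$ is onto. It therefore remains only to find the image of $H_*MO$.

Restrict the Real orientation in $\underline H^{1+\sigma}(\mathbb{CP}^\infty)$ to the fixed set $\mathbb{RP}^\infty$. By (F1), the result is a linear combination of $\rho t$ and $\tau t^2$, where $t$ generates $H^1(\mathbb{RP}^\infty)$. The coefficient of $\rho t$ is 1, because $\mathbb{RP}^1\subset\mathbb{CP}^1$ is the suspension of $\rho$. The coefficient of $\tau t^2$ is 1, because nonequivariantly $c_1$ restricts to $t^2$. Hence the composite
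$$\mathbb{RP}^\infty\to\Sigma MO\to\Sigma\Phi\underline H$$
is $t+yt^2$.

Let $\beta_k$ generate $H_k\mathbb{RP}^\infty$. By Milnor's definition of the $\xi_n$ [Mi], the class $t$ sends the grouplike series $\sum\beta_ks^k$ to $\xi(s)=\sum\xi_ns^{2^n}$. So $t+yt^2$ sends it to
$$\xi(s)+y\,\xi(s)^2=\sum b_ns^{2^n}.$$
The images of the $\beta_k$ generate the ring $H_*MO$, which finishes the proof. ∎

**Lemma 3.** *The ring $R_m$ is free over $C_m[\rho,x_1]$ on the reduced monomials, and $V\cap P_m[\rho^{\pm1}]=R_m$. Moreover, $R_m[\rho^{-1}]=P_m[\rho^{\pm1}]$ and $R_m/\rho\to V/\rho$ is injective.*

*Proof.* Put $b(s)=\sum b_ns^{2^n}$. Its inverse under composition is $c(s)=\sum c_ns^{2^n}$, where $c_n=p_n(b_1,\dots,b_n)$. Since $\zeta(s)=\sum\zeta_ns^{2^n}$ is inverse to $\xi(s)$, we have $b(\zeta(s))=s+ys^2$, and so $\zeta(s)=c(s+ys^2)$. Comparing coefficients gives
$$y=b_1+\zeta_1,\qquad x_n=\sum_{k<n}x_k\,\zeta_{n-k}^{2^k}\quad(n\ge2),\tag{4}$$
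$$\zeta_j=c_j+c_{j-1}\,y^{2^{j-1}}.\tag{5}$$
The recursion in (4) is the definition of $x_n$ in [CHR].

By (5), $C_m\subset P_m$. By (4), $y^{2^{m+1}}\in C_m[b_1]$. Hence $R_m[\rho^{-1}]=P_m[\rho^{\pm1}]$.

Raise the recursion in (4) to the power $N_n$. It then expresses $x_n^{N_n}$ as a $C_m$-linear combination of the $x_k^{N_n}$ with $k<n$. So the monomials $x_1^kx^e$, with $x^e$ reduced, span $R_m$ over $C_m[\rho]$. Their images in $V/\rho=A[\tau]$ are
$$\tau^{k+|e|}\,\xi_1^{2e_2}\cdots\xi_m^{2e_{m+1}},\qquad 2e_{j+1}<N_j .$$
These images are linearly independent over $C_m$, because $A$ is free over $C_m$ on the monomial basis of $A(m)_*=\mathbb F_2[\xi_j]/(\xi_j^{N_j})$.

The spanning set is therefore a basis, and $R_m\cap\rho V=\rho R_m$. The last equality gives $V\cap R_m[\rho^{-1}]=R_m$. ∎

### The edge homomorphism

By Lemma 2, the map $X_m\to\underline H$ gives a diagram with exact rows
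$$\begin{array}{ccccc}
h(X_m)&\xrightarrow{\ \epsilon\ }&P_m[\rho^{\pm1}]&\xrightarrow{\ \partial\ }&T(X_m)\\
\downarrow&&\downarrow&&\downarrow\\
h(\underline H)&\longrightarrow&V[\rho^{-1}]&\xrightarrow{\ \partial\ }&T(\underline H).
\end{array}$$
The right vertical map is injective by Lemma 1, and the lower $\partial$ has kernel $V$. By Lemma 3,
$$\operatorname{im}\epsilon=V\cap P_m[\rho^{\pm1}]=R_m.\tag{6}$$

By Betti comparison, $R_m$ is also the image of $h(Y_m)\to h(M\mathbb F_2)=V$. We denote this map by $\epsilon$ as well. For $m=0$ it is injective, since 2 acts as zero on mod 2 homology. So $h(M\mathbb Z_{(2)})=R_0$, and (F4) gives the $E_2$-page. For general $m$, the map $\epsilon:h(Y_m)\to R_0$ is the edge homomorphism. This proves part 1.

### The differentials

Put $n=2^i-1$. The map $Y_m\to Y_i$ is an equivalence on $s_0,\dots,s_n$, so we may assume $m=i$. Multiplication by $\bar v_i$ factors through $f_nY_i$, which gives a map of cofibre sequences
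$$\begin{array}{ccccccc}
\Sigma^{2n,n}Y_i&\xrightarrow{\ \bar v_i\ }&Y_i&\to&Y_{i-1}&\xrightarrow{\ \delta\ }&\Sigma^{2n+1,n}Y_i\\
\downarrow&&\|&&\downarrow&&\downarrow\\
f_nY_i&\longrightarrow&Y_i&\to&Y_i/f_nY_i&\longrightarrow&\Sigma f_nY_i .
\end{array}$$

By part 1, any $r\in R_{i-1}$ lifts to some $\tilde r\in h(Y_{i-1})$, and hence to $h(Y_i/f_nY_i)$. So $r$ survives to $E_{2n+1}$. The right-hand square shows that $d_{2n+1}(r)$ is represented by $\bar v_i\,\epsilon(\delta\tilde r)$.

We compute this class on geometric fixed points:
$$\epsilon(\delta\tilde r)=\rho^n(\Phi\delta)_*(r).$$
Here $\Phi\delta$ is the second map of the split sequence (3). On homotopy it is a surjection $\mathbb F_2[y^{2^i}]\to\mathbb F_2[y^{2^{i+1}}]$ of degree $-2^i$, and the only such map is $\partial/\partial(y^{2^i})$. On homology it is $H_*MO$-linear, hence linear over the $b_k$ by Lemma 2. Thus $\epsilon(\delta\tilde r)=Q_i(r)$, as claimed. In particular, $Q_iR_{i-1}\subset R_i$.

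Let $z=\zeta_j^{2^{i+1-j}}$. By (5),
$$z=c_j^{2^{i+1-j}}+c_{j-1}^{2^{i+1-j}}\,y^{2^i}.$$
Applying $Q_i$ gives the formula in (1).

It remains to show that this differential is nonzero. If it were zero, $z$ would lift to $h^0(Y_i/f_{n+1}Y_i)$. The classes that lift form a subcomodule, and $\psi(z)$ contains the term $\zeta_{j-1}^{2^{i+1-j}}\otimes\zeta_1^{2^i}$. So $\zeta_1^{2^i}$ would lift too. The obstruction to lifting it further to $Y_i$ lies in $h^0_n(f_{n+1}Y_i)=0$. This contradicts part 1, because $\zeta_1^{2^i}\notin C_i$. ∎

## 4. Proof of Theorem B

By (2), $\ker\epsilon=\Sigma^{-1}\operatorname{coker}\partial$, so we must identify $T(X_m)$ inside $T(\underline H)$. Write $L/\rho^\infty=L[\rho^{-1}]/L$. Since $\rho$ acts locally nilpotently on $V/\rho^\infty$ and $x_1=\tau+\rho\xi_1$, inverting $\tau$ on this module is the same as inverting $x_1$. Thus
$$T(\underline H)=(V/\rho^\infty)[x_1^{-1}].$$

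**Lemma 4.** $T(X_m)=(R_m/\rho^\infty)[x_1^{-1}]$.

*Proof.* The class $x_1\in h^1_1(X_0)$ lifts to $h^1_1(MU_{\mathbb R})$, because the fibre of $MU_{\mathbb R}\to X_0$ is 1-connective. So multiplication by $x_1$ preserves $T(X_m)$. It is injective there, and hence bijective by the dimension count in Lemma 1.

Now $T(X_m)$ contains $\operatorname{im}\partial=R_m/\rho^\infty$, so it contains $(R_m/\rho^\infty)[x_1^{-1}]$. Filter the latter by the order $a\geq 1$ of the pole in $\rho$. By Lemma 3 the quotients are
$$\rho^{-a}(R_m/\rho)[x_1^{-1}]=\rho^{-a}\,C_m[\xi_1^2,\xi_2^2,\dots][\tau^{\pm1}]=\rho^{-a}D_m[\tau^{\pm1}].$$
By Lemma 1 the dimensions agree, so the inclusion is an equality. ∎

Lemma 4 and (6) give an exact sequence of comodules, valid in all $RO(G)$-degrees:
$$0\to\Sigma^{-1}\frac{R_m[\rho^{-1},x_1^{-1}]}{R_m[\rho^{-1}]+R_m[x_1^{-1}]}\to h(X_m)\to R_m\to0.\tag{7}$$
Let $J$ be the weight zero part of the left term. By Lemma 3, $J$ is free over $C_m$ on the monomials listed in Theorem B.

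We use the structure theorem for relative Hopf modules [T]. If $L$ is a finitely generated graded $C_m$-module in $A$-comodules, then $L$ is free over $C_m$, and
$$L\cong A\,\square_{A(m)_*}(L/C_m^+L)\tag{8}$$
as a module and comodule. Here $C_m^+$ is the augmentation ideal.

Apply (8) to $J$ and put $\overline M_m=J/C_m^+J$. Modulo $C_m^+$, the relations obtained from (4) in Lemma 3 become $x_n^{N_n}=0$ for $n\ge2$. This gives the stated coaction and proves the first assertion of Theorem B.

There are $2^{m(m+1)/2}$ reduced monomials, and the mean value of $|e|$ is $(2^{m+1}-m-2)/2$. Each $e\ne0$ contributes $|e|-1$ basis elements. Therefore
$$\dim\overline M_m=2^{m(m+1)/2-1}\,(2^{m+1}-m-4)+1.\tag{9}$$
For $m=1,2,3,4$ this equals $0,\ 9,\ 289,\ 12289$. In particular, $H_*\mathrm{ko}=C_1$.

### Height two

The ring $G$-spectrum $\mathrm{tmf}_1(3)$ is equivalent to $X_2$ for a suitable choice of generators, and its fixed point spectrum is $\mathrm{tmf}_0(3)$ [HM, GM].

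The map $\mathrm{tmf}_1(3)\to\underline H$ is Postnikov truncation followed by reduction mod 2, so it is a ring map. By Lemma 1, $H_*\mathrm{tmf}_0(3)$ therefore acts on $T(X_2)$ through $\epsilon$. Since (2) is a sequence of modules, it also acts on $J$ through $\epsilon$. Thus $J^2=0$, and the induced $C_2$-module structure on $J$ is the one in (7).

To split the extension, we use the ring map $\mathrm{tmf}\to\mathrm{tmf}_0(3)$ [HL] and the theorem that $H_*\mathrm{tmf}$ maps isomorphically onto $C_2\subset A$ [Ma]. This is our only use of that theorem. As comodule algebras,
$$H_*\mathrm{tmf}_0(3)=C_2\oplus J\cong A\,\square_{A(2)_*}(\mathbb F_2\oplus\overline M_2).$$
This completes the proof of Theorem B. ∎

To compare with [CHR], we list the basis elements $g_d$ of $\overline M_2$ by degree, omitting $\Sigma^{-1}$.

| $g_4$ | $g_6$ | $g_7$ | $g_8$ | $g_{10}$ | $g_{11}$ | $g_{12}$ | $g_{13}$ | $g_{14}$ |
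|---|---|---|---|---|---|---|---|---|
| $\frac{x_2^2}{\rho x_1}$ | $\frac{x_2^3}{\rho x_1^2}$ | $\frac{x_2^3}{\rho^2x_1}$ | $\frac{x_2x_3}{\rho x_1}$ | $\frac{x_2^2x_3}{\rho x_1^2}$ | $\frac{x_2^2x_3}{\rho^2x_1}$ | $\frac{x_2^3x_3}{\rho x_1^3}$ | $\frac{x_2^3x_3}{\rho^2x_1^2}$ | $\frac{x_2^3x_3}{\rho^3x_1}$ |

The total dual Steenrod square fixes $\rho=x_0$ and sends $x_n$ to $x_n+x_{n-1}$. So the nonzero values of the generators of $A(2)$ are
$$\begin{aligned}
Sq^1_*&:\ g_7\mapsto g_6,\quad g_{11}\mapsto g_{10},\quad g_{14}\mapsto g_{13};\\
Sq^2_*&:\ g_6\mapsto g_4,\quad g_{12}\mapsto g_{10},\quad g_{13}\mapsto g_{11},\quad g_{14}\mapsto g_{12};\\
Sq^4_*&:\ g_8\mapsto g_4,\quad g_{10}\mapsto g_6,\quad g_{11}\mapsto g_7,\quad g_{12}\mapsto g_8,\quad g_{14}\mapsto g_{10}.
\end{aligned}$$
This is exactly the comodule in [CHR, Figure 1].

## 5. Proof of Theorem C

First,
$$\bar v_3^{\,2}\cdot h(X_3)=0.\tag{10}$$
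Indeed, $\bar v_3$ acts as zero on $\underline H$, so $\bar v_3h(X_3)\subset\ker\epsilon$. This kernel is a quotient of $\Sigma^{-1}T(X_3)$, which $\bar v_3$ annihilates by Lemma 1.

We now show that nonzero multiples of $\bar v_3^2$ remain on $E_{16}$.

**Ranks.** Put $K_i=R_i/Q_iR_{i-1}$. The map $Q_i$ is a $C_i$-linear comodule map, so each $K_i^q$ is free over $C_i$ by the structure theorem of §4. Let $r_i(q)$ and $k_i(q)$ be the ranks of $R_i^q$ and $K_i^q$ over $C_i$.

By Lemma 3, the kernel of $Q_i$ on $R_{i-1}$ is $R_i$. Also $C_{i-1}$ has rank $2^{i+1}$ over $C_i$. Hence, with $n=2^i-1$,
$$k_i(q)=r_i(q)+r_i(q-n)-2^{i+1}r_{i-1}(q-n).$$
The basis in Lemma 3 gives
$$\sum_q r_i(q)s^q=\frac1{(1-s)^2}\prod_{l=1}^i\frac{1-s^{2^l}}{1-s}.$$
Explicitly, for $q\geq 0$:

- $r_0(q)=q+1$ and $r_1(q)=2q+1$;
- $r_2(q)=1,4,9$ for $q=0,1,2$, and $r_2(q)=8q-8$ for $q\ge3$;
- $r_3(7)=174$, and $r_3(q)=64q-288$ for $q\ge10$.

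It follows that $K_1^q=0$ for $q\ge1$, that $K_2^q=0$ for $q\ge6$, and that $K_3^q=0$ for $q\ge17$. Moreover,
$$k_2(3)=9,\qquad k_3(7)=159,\qquad k_3(14)=608+174-16\cdot48=14.$$

**Pages.** We work in weights $\le0$. The differentials are linear over $\rho$ and the $\bar v_i$. Theorem A and the vanishing above therefore give
$$E_4=E_7=R_1[\bar v_2,\bar v_3],\qquad E_8=R_2[\bar v_3]\oplus\bar v_2K_2 .$$

The first summand of $E_8$ is $\rho$-torsion free and supports no differential before $d_{15}$. The second is $\rho$-power torsion and lies in a single row, so it supports no $d_r$ with $8\leq r\le15$. Thus $E_8=E_{15}$, and in weight zero
$$E_{16}=C_3\ \oplus\ \bar v_2K_2^3\ \oplus\ \bar v_3K_3^7\ \oplus\ \bar v_3^2K_3^{14}.$$
These summands lie in rows $0,6,14,28$. Their ranks over $C_3$ are $1,144,159,14$.

Every element of $R_3$ lifts to $h(Y_3)$, so rows 0, 14 and 28 consist of permanent cycles. By (10) and Betti comparison, all of row 28 must be hit by differentials. The only possible source is row 6. Hence
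$$d_{23}:\bar v_2K_2^3\longrightarrow\bar v_3^2K_3^{14}\ne0$$
is surjective, and $E_{24}=E_\infty$ in weight zero. ∎

As a check, divide the Poincaré series of $E_\infty$ by that of $C_3$ and evaluate at 1. The result is $1+(144-14)+159=290$. This equals $1+\dim\overline M_3$, which was computed in (9) without the spectral sequence. Theorem 1.11 of [CHR] would give $165+144=309$. The basis listed there has 159 classes in row 14, as here, but only five of the fourteen classes in row 28.
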